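\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Km}{\mathbb{K}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
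\newcommand{\curl}{\nabla\times}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\dd}{\mathsf{d}}

\title{Determination of complex-valued tensors in the Maxwell system from one component of internal magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Bal asked whether an anisotropic admittivity $\gamma=\sigma+\ii\omega\varepsilon$ in the three-dimensional Maxwell system can be recovered from a single component $e\cdot H$ of internal magnetic fields. We answer this question for arbitrary smooth tensors at any fixed frequency $\omega>0$. There is exactly one local obstruction: where $\gamma=a\Id+b\,e\otimes e$ with $e\times\nabla a=0$, the coefficient $b$ cannot be seen. Everywhere else, $14$ generic measurements determine $\gamma$ among all smooth tensors, without knowledge of the boundary conditions, and $10$ suffice if $\gamma$ is not scalar on any open set. With $40$ measurements, compactly supported perturbations obey a Lipschitz stability estimate with a loss of four derivatives, provided that $\gamma$ is nowhere uniaxial about $e$ on their support. This loss cannot be reduced in general. The results cover both $H_3$ and the rotating component $H_1+\ii H_2$ used in magnetic resonance imaging.
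\end{abstract}

\section{Introduction}
The response of tissue to an electric field of frequency $\omega$ is encoded in the admittivity $\gamma=\sigma+\ii\omega\varepsilon$, where $\sigma$ is the conductivity and $\varepsilon$ the permittivity. In fibrous tissue both are tensors. A scalar admittivity is determined by electromagnetic boundary measurements \cite{OPS}. Inverse boundary problems of this kind are, however, severely ill-posed, and anisotropy brings further difficulties; see \cite{KSU,Uhlmann}.

Hybrid modalities gain resolution by supplying data inside the body; see \cite{ACbook,Bal} for surveys and \cite{BGM,BU} for anisotropic coefficients. Magnetic Resonance Imaging (MRI) supplies internal magnetic fields. Guo and Bal \cite{GB} showed that six suitable fields $H$ determine a complex tensor $\gamma$ locally, with a loss of two derivatives. Alberti \cite{AlbertiMF} treated scalar coefficients by means of several frequencies. These reconstructions use all three components of $H$, whereas a scanner gives access to only one unless the subject is rotated. Recovery from one component was stated as an open problem in \cite{GB}, and again in \cite{GB2}.

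The work on one component that we know of concerns more special models. Magnetic Resonance Electrical Impedance Tomography uses $H_3$ in the static approximation; see \cite{SeoWoo,SSL}. Electrical Properties Tomography uses the rotating component $H^+=\frac12(H_1+\ii H_2)$, and reconstruction methods for a scalar $\gamma$ are given in \cite{Ammari,Palamodov}. In two dimensions $H$ is itself a scalar, and the tensor problem is solved in \cite{GB2}. We are not aware of an earlier uniqueness theorem for a full tensor in the three-dimensional Maxwell system from one component.

Let $X\subset\Rm^3$ be a bounded Lipschitz domain, and let $\omega,\mu_0>0$ be known constants. The fields satisfy
\begin{equation}\label{eq:maxwell}
\curl E+\ii\omega\mu_0H=0,\qquad \curl H-\gamma E=0\qquad\text{in }X,
\end{equation}
and are generated by the boundary condition
\begin{equation}\label{eq:bc}
\nu\times E|_{\partial X}=f.
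\end{equation}
We call $\gamma=\sigma+\ii\omega\varepsilon$ \emph{admissible} if $\sigma$ and $\varepsilon$ are real symmetric matrices, smooth on $\overline X$, with
\begin{equation}\label{eq:ell}
\kappa^{-1}\Id\le\sigma\le\kappa\Id,\qquad \kappa^{-1}\Id\le\varepsilon\le\kappa\Id
\end{equation}
for some $\kappa>0$. Dot and cross products are complex bilinear. We fix $e\in\Cm^3\setminus\{0\}$, and a measurement is the scalar function $e\cdot H$. The choices $e=(0,0,1)$ and $e=(1,\ii,0)$ give $H_3$ and $2H^+$.

We determine exactly what these measurements reveal about $\gamma$ locally, with no smallness, analyticity or genericity assumption on the tensor. Since $\curl H$ is unknown, the method of \cite{GB} is not available. We study instead the scalar differential operators that annihilate all the measurements. Outside one explicit class of media, the greatest common divisor of their symbols is $(\xi\cdot\xi)(\xi\cdot\gamma\xi)$. This gives $\gamma$ up to a scalar function, which is then fixed by lower-order information on the cone $\xi\cdot\xi=0$. A dimension count reduces the number of measurements to a universal constant.

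Several of the tools come from elsewhere. The Runge argument goes back to Lax \cite{Lax} and was used for hybrid problems in \cite{BU,GB}. Generic and random boundary conditions were used to enforce rank conditions in \cite{AC,AlbertiR}. Bounds on the number of generic experiments that identify finitely many parameters appear in \cite{Sontag} and, by differential algebra, in \cite{OPPS}. Our unknown is infinite-dimensional, and we count with dimension polynomials in the spirit of Kolchin \cite{Kolchin}. The derivation of stability from a pseudodifferential linearization follows \cite{KS}.

\section{Statements of the main results}
Let $\cF$ be the Hilbert space of tangential traces of $H(\mathrm{curl},X)$. Since $\sigma>0$, the Lax--Milgram lemma gives a unique solution $(E_f,H_f)$ of \eqref{eq:maxwell}--\eqref{eq:bc} for each $f\in\cF$. It is smooth in $X$. Given $f_1,\dots,f_J$, we write $(E_j,H_j)$ for the corresponding solutions. Primes refer to a second tensor $\gamma'$.

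A matrix is called \emph{axial} if it has the form $a\Id+b\,e\otimes e$. A tensor $\gamma$ is \emph{layered} on an open set if, on that set,
\begin{equation}\label{eq:layered}
\gamma=a(x)\Id+b(x)\,e\otimes e,\qquad e\times\nabla a=0.
\end{equation}
For $e=\bfe_3$ this means that locally $\gamma=\mathrm{diag}(a(x_3),a(x_3),a(x_3)+b(x))$. We denote by $X_\gamma$ the largest open subset of $X$ on which $\gamma$ is layered. Axial matrices have complex codimension four among symmetric matrices. Hence an open and dense set of admissible tensors are nowhere axial, and for these $X_\gamma$ is empty.

\subsection{Main hypotheses}
Our two hypotheses concern only the boundary conditions. At each $x_0\in X$ one can select certain Taylor coefficients of $E$, which we call \emph{free}, that may be prescribed arbitrarily in a formal solution of \eqref{eq:maxwell} and that determine all the others. There are $2k^2+6k+3$ free coefficients of order at most $k$ (Lemma \ref{lem:formal}). Let $\Bbbk(x_0)\subset\Cm$ be the countable field generated by $\ii\omega\mu_0$, the entries of $e$ and the Taylor coefficients of $\gamma$ at $x_0$.

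\begin{hypothesis}\label{hyp:gen}
For every $x_0$ in a dense subset of $X$, the free Taylor coefficients of $E_1,\dots,E_J$ at $x_0$ are algebraically independent over $\Bbbk(x_0)$.
\end{hypothesis}

The second hypothesis is used only for stability on a compact set $K\subset X$.

\begin{hypothesis}\label{hyp:rank}
At each point of $K$, the third-order Taylor polynomials of $E_1,\dots,E_J$ span a space of the maximal dimension $39$.
\end{hypothesis}

\begin{proposition}\label{prop:generic}
Let $\gamma$ be any admissible tensor. For every $J$, Hypothesis \ref{hyp:gen} holds on a dense $G_\delta$ subset of $\cF^J$ that has probability one for every Gaussian measure of full support. For $J\ge40$, Hypothesis \ref{hyp:rank} holds on an open and dense subset of $\cF^J$.
\end{proposition}

In particular, Hypothesis \ref{hyp:gen} is met by drawing the $f_j$ from a distribution that does not depend on the unknown tensor.

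\subsection{Uniqueness and stability results}
The main theorem is local. The competing tensor and the competing fields are arbitrary.

\begin{theorem}\label{thm:finite}
Let $\gamma$ be admissible and let Hypothesis \ref{hyp:gen} hold with $J\ge14$. Let $U\subset X$ be open, let $\gamma'$ be admissible, and let $(E_j',H_j')$ be any solutions of \eqref{eq:maxwell} for $\gamma'$ in $U$. If
\[
e\cdot H_j'=e\cdot H_j\quad\text{in }U,\qquad 1\le j\le J,
\]
then $\gamma'=\gamma$ in $U\setminus X_\gamma$. If $\gamma$ is not scalar on any nonempty open subset of $U$, then $J\ge10$ suffices.
\end{theorem}

When all boundary conditions are used, the layered region can be described as well.

\begin{theorem}\label{thm:all}
Let $\gamma,\gamma'$ be admissible and let $U\subset X$ be open. Suppose that $e\cdot H_f=e\cdot H'_f$ in $U$ for all $f\in\cF$. Then $U\cap X_\gamma=U\cap X_{\gamma'}$. On this set $a=a'$, and on the rest of $U$ we have $\gamma=\gamma'$.
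\end{theorem}

\begin{corollary}\label{cor}
In Theorem \ref{thm:all}, $\gamma=\gamma'$ on all of $U$ in either of the following cases.
\begin{itemize}
\item[(i)] The measured component is $H^+$, and $\sigma\varepsilon=\varepsilon\sigma$ and $\sigma'\varepsilon'=\varepsilon'\sigma'$.
\item[(ii)] The measurements also agree for a second vector that is not parallel to $e$.
\end{itemize}
\end{corollary}

Case (i) covers all media whose conductivity and permittivity have common principal axes. In general, the exception for $b$ cannot be removed.

\begin{theorem}\label{thm:obstruction}
Let $\gamma,\gamma'$ be admissible.
\begin{itemize}
\item[(i)] Suppose that both are layered near $x_0$ with the same $a$, and let $B$ be a sufficiently small ball about $x_0$. For every solution $(E,H)$ for $\gamma$ near $\overline B$, there is a solution $(E',H')$ for $\gamma'$ in $B$ with $e\cdot H'=e\cdot H$.
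\item[(ii)] Let $e=\bfe_3$ and $X=D\times(0,1)$, with $D\subset\Rm^2$ a smooth bounded domain. If both tensors are layered on $X$ with the same $a$, then $e\cdot H_f=e\cdot H_f'$ in $X$ for every $f\in\cF$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:stab}
Let $\gamma$ be admissible and not axial at any point of the compact set $K\subset X$. Assume Hypotheses \ref{hyp:gen} and \ref{hyp:rank}. Let $\cB$ be a bounded subset of $C^\infty(\overline X)$ consisting of admissible tensors, with a common $\kappa$, that equal $\gamma$ outside $K$. For every $s\ge0$ and every open set $U$ with $K\subset U\Subset X$, there is a constant $C$ such that
\begin{equation}\label{eq:stab}
\|\gamma-\gamma'\|_{H^s(X)}\le C\sum_{j=1}^J\|e\cdot H_{f_j}-e\cdot H'_{f_j}\|_{H^{s+4}(U)},\qquad\gamma'\in\cB.
\end{equation}
For $e=\bfe_3$, the statement becomes false if $4$ is replaced by any smaller number, however large $J$ is.
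\end{theorem}

\begin{remark}
We do not claim that the numbers $10$, $14$ and $40$ are minimal, and the proofs do not give a closed reconstruction formula. Outside the setting of Theorem \ref{thm:obstruction}(ii), the coefficient $b$ may affect the data through the boundary of $X_\gamma$. Whether it can be recovered in this way is a nonlocal problem of Calder\'on type, which is not addressed here.
\end{remark}

\paragraph{Outline} Section \ref{sec:prelim} collects the algebraic tools. Sections \ref{sec:aniso} and \ref{sec:iso} prove a rigidity statement for Taylor series, for anisotropic and isotropic tensors respectively. Section \ref{sec:runge} transfers it to true solutions and proves Theorem \ref{thm:all}. Theorems \ref{thm:finite}, \ref{thm:stab} and \ref{thm:obstruction} are proved in Sections \ref{sec:finite}, \ref{sec:stab} and \ref{sec:layered}.

\section{Determination of the tensor}
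\subsection{Preliminary}\label{sec:prelim}
\paragraph{The equation for the electric field:} Put
\[
\Gamma=-\ii\omega\mu_0\gamma,\qquad LE=\curl\curl E-\Gamma E,\qquad h=e\cdot\curl E.
\]
Then \eqref{eq:maxwell} is equivalent to $LE=0$, and $h$ is a fixed multiple of $e\cdot H$. From now on $a$ and $b$ denote the coefficients of $\Gamma$ rather than those of $\gamma$. The curl of $LE=0$ gives
\begin{equation}\label{eq:lap}
-\Delta h=e\cdot\curl(\Gamma E).
\end{equation}
When $\Gamma=a\Id+b\,e\otimes e$, this becomes
\begin{equation}\label{eq:lapax}
(\Delta+a)h=-(e\times\nabla a)\cdot E.
\end{equation}

For $F\in C_c^\infty(X)^3$, let $GF\in H_0(\mathrm{curl},X)$ solve $LGF=F$. Both $L$ and $G$ are symmetric for the bilinear pairing. Since $\dv LE=-\dv\Gamma E$, the operator $E\mapsto LE+\nabla(\dv LE)$ has order two. It is elliptic, because $\xi\cdot\Gamma\xi\neq0$ for real $\xi\ne0$. It follows that $L$ is hypoelliptic and that $G$ is a classical pseudodifferential operator of order $0$ in $X$.

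\paragraph{Symbols:} Symbols are formed by substituting $\xi$ for $\nabla$. Let $\Gamma$ be an invertible symmetric matrix over a field $\Km\supset\Cm$, and define
\[
p_0=\xi\cdot\xi,\qquad p=\xi\cdot\Gamma\xi,\qquad m=\xi\times\Gamma\xi,\qquad q=e\cdot m,\qquad \Theta=q\,\xi-p\,e\times\xi .
\]
The forms $p_0$ and $p$ are irreducible. For an irreducible $\pi\in\Km[\xi]$, a statement \emph{on the cone $\pi=0$} is a statement in the fraction field of $\Km[\xi]/(\pi)$. No nonzero linear form vanishes on the cone $p_0=0$ or on the cone $p=0$. A \emph{polarization} is a solution $v$ of
\begin{equation}\label{eq:pol}
\xi\times(\xi\times v)=0,\qquad \xi\cdot\Gamma v=0.
\end{equation}
Nonzero polarizations exist exactly where $p_0p=0$. On $p=0$, the vector $\xi$ is one.

\begin{lemma}\label{lem:alg}
\begin{itemize}
\item[(i)] If $\Gamma$ is not axial, then $p$ does not divide $q$.
\item[(ii)] If $\Gamma$ is not scalar, then on $p_0=0$ the polarizations are the multiples of $m$, and
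\begin{equation}\label{eq:r}
\xi\times m=p\,\xi,\qquad \xi\times\Gamma m=r\,p\,\xi,\qquad\text{where}\quad r:=-\det\Gamma\,\frac{\xi\cdot\Gamma^{-1}\xi}{\xi\cdot\Gamma\xi}\neq0 .
\end{equation}
\item[(iii)] If $\Gamma$ is not axial and $T\ne0$ is symmetric, then $\Theta\cdot Tv\ne0$ for some polarization $v$ on one of the two cones.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $A$ be the matrix of $v\mapsto e\times v$. The matrix of $2q$ is $\Gamma A-A\Gamma$. If it equals $c\Gamma$, multiplying by $\Gamma^{-1}$ and taking the trace gives $c=0$. The matrices $\Id$, $A$ and $A^2=e\otimes e-(e\cdot e)\Id$ are linearly independent, so they span the commutant of $A$. Being symmetric, $\Gamma$ is then axial.

(ii) On $p_0=0$ we have $\xi\times m=p\xi\ne0$, and \eqref{eq:pol} says that $v$ is orthogonal to $\xi$ and $\Gamma\xi$. The second identity follows from $\Gamma m=(\det\Gamma)\,\Gamma^{-1}\xi\times\xi$. Finally, $r\neq0$ because $\Gamma^{-1}$ is not scalar.

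(iii) Suppose the contrary. On $p=0$ we get $q\,\xi\cdot T\xi=0$, so $T=c\Gamma$ by (i). On $p_0=0$ we have $\Theta\cdot\Gamma m=-rp^2\,e\cdot\xi\ne0$. Hence $c=0$.
\end{proof}

\paragraph{Formal solutions:} Place the origin at a point $x_0\in X$. Let $\cO=\Cm[[x_1,x_2,x_3]]$, and from now on let $\Km$ be its field of fractions. A \emph{formal tensor} is a symmetric matrix $\Gamma$ over $\cO$ with $\det\Gamma(0)\ne0$. The words scalar, axial and layered then refer to identities between power series. Let $\cS=\{E\in\cO^3:LE=0\}$. Let $\cP_k$ be the space of homogeneous polynomial fields $V$ of degree $k$ with $\curl\curl V=0$ and $\dv\Gamma(0)V=0$.

\begin{lemma}\label{lem:formal}
We have $\dim\cP_0=3$ and $\dim\cP_k=4k+4$ for $k\ge1$. The lowest-order terms of the nonzero elements of $\cS$ are exactly the nonzero elements of the spaces $\cP_k$.
\end{lemma}
\begin{proof}
Consider the map $V\mapsto(\curl\curl V,\dv\Gamma(0)V)$ on homogeneous fields of degree $k$. Its range consists of all pairs formed by a divergence-free field of degree $k-2$ and a scalar of degree $k-1$. This follows from the Poincar\'e lemma and the surjectivity of $\Delta$ and $\dv\Gamma(0)\nabla$ on polynomials. For $k\ge1$ its kernel therefore has dimension
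\[
3\tbinom{k+2}2-3\tbinom k2+\tbinom{k-1}2-\tbinom{k+1}2=4k+4 .
\]
The lowest-order term of a solution clearly lies in some $\cP_k$. Conversely, suppose that $LE=O(|x|^{k-1})$ and $\dv\Gamma E=O(|x|^k)$, as is the case for $E\in\cP_k$. The part of degree $k-1$ of $LE$ is divergence free, since $\dv LE=-\dv\Gamma E$. Adding a suitable homogeneous field of degree $k+1$ thus improves both orders of vanishing by one. Iteration produces an element of $\cS$.
\end{proof}

In each degree $k$, choose Taylor coefficients that form coordinates on $\cP_k$. These are the free coefficients. They identify $\cS$ with the space of all complex sequences, and $\sum_{j\le k}\dim\cP_j=2k^2+6k+3$.

\paragraph{Modules of differential operators:} Let $\cD=\Km[\partial_1,\partial_2,\partial_3]$. It is a Noetherian domain and so has a skew field of fractions. A subscript $k$ denotes elements of order at most $k$, and $\widehat P$ is the principal symbol of $P$. Dimensions of spaces of operators are taken over $\Km$.

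Let $\cN$ be a left $\cD$-module with finitely many generators, filtered by the order of the operators applied to them. Then $\mathrm{gr}\,\cN$ is the $\Km[\xi]$-module defined by the principal symbols of all relations among the generators. Assume that $\dim\cN_k=O(k^2)$, and set
\[
\chi(\cN)=\prod_\pi\pi^{\ell_\pi},\qquad \ell_\pi=\text{length of }(\mathrm{gr}\,\cN)_{(\pi)},
\]
where $\pi$ runs over the irreducible homogeneous polynomials. This product is defined up to a factor in $\Km\setminus\{0\}$. We use three standard facts. For the first, see \cite[Appendix D]{HTT}. The other two follow from the theory of Hilbert polynomials and from Nakayama's lemma.
\begin{itemize}
\item[(F1)] $\chi$ does not depend on the generators and is multiplicative in short exact sequences.
\item[(F2)] $\dim\cN_k=\frac12k^2\deg\chi(\cN)+O(k)$.
\item[(F3)] Regard the principal symbols of all relations as a linear system on the cone $\pi=0$. Then $\ell_\pi=0$ if and only if this system has no nonzero solution. If $\pi$ annihilates $\mathrm{gr}\,\cN$, then $\ell_\pi$ is the dimension of its solution space.
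\end{itemize}
For a nonzero left ideal $\cI$ we write $g(\cI)=\chi(\cD/\cI)$. This is the greatest common divisor of the principal symbols of the elements of $\cI$.

\subsection{Rigidity for anisotropic tensors}\label{sec:aniso}
Let $\Gamma$ be a formal tensor. Let $\cM$ be the $\cD$-module generated by the three components of an indeterminate $E$, subject to $LE=0$. Let $\cI\subset\cD$ be the annihilator of $h=e\cdot\curl E\in\cM$. The identities \eqref{eq:lap} and, for axial $\Gamma$, \eqref{eq:lapax} hold in $\cM$.

\begin{lemma}\label{lem:M}
Every row of operators in $\cD_k^3$ that annihilates $\cS$ has the form
\begin{equation}\label{eq:row}
E\mapsto C_1LE+C_2\dv\Gamma E,\qquad C_1\in\cD^3_{k-2},\quad C_2\in\cD_{k-1}.
\end{equation}
Consequently $\chi(\cM)=p_0p$, and $\cI$ consists of the operators that annihilate $e\cdot\curl E$ for all $E\in\cS$.
\end{lemma}
\begin{proof}
The rows \eqref{eq:row} annihilate $\cS$. In degree $j$, the quotient of $\Km[\xi]^3$ by the relations \eqref{eq:pol} is dual to the analogue of $\cP_j$ over the field $\Km$, whose dimension is computed as in Lemma \ref{lem:formal}. Hence the rows \eqref{eq:row} have codimension at most $2k^2+6k+3$ in $\cD_k^3$. By Lemma \ref{lem:formal}, there are this many solutions whose vectors $(\partial^\alpha E)_{|\alpha|\le k}$ are independent at the origin, and therefore independent over $\Km$. So the annihilator of $\cS$ has at least this codimension. This proves \eqref{eq:row} and the description of $\cI$.

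It follows that $\mathrm{gr}\,\cM$ is defined by \eqref{eq:pol}. By (F2), $\chi(\cM)$ has degree four, and by (F3) its irreducible factors are $p_0$ and $p$.
\end{proof}

The next lemma explains the role of layered tensors.

\begin{lemma}\label{lem:I}
\begin{itemize}
\item[(i)] The ideal $\cI$ is nonzero and $g(\cI)$ divides $p_0p$. Equality holds if and only if $\Gamma$ is not layered.
\item[(ii)] There is a $\cD$-linear map $P\mapsto C_P$ from $\cI$ to $\cD^3$ such that
\begin{equation}\label{eq:CP}
P(e\cdot\curl W)=C_PLW\qquad\text{for all }W\in\Km^3.
\end{equation}
If $P$ has order $k$, then $C_P$ has order at most $k-1$, and its symbol of degree $k-1$ is $\widehat P\,\Theta/(p_0p)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $\cD/\cI\simeq\cD h\subset\cM$, we have $\cI\neq0$ and $g(\cI)\chi(\cM/\cD h)=p_0p$. If $\Gamma$ is layered, then $\Delta+a\in\cI$ by \eqref{eq:lapax}, so $\deg g(\cI)\le2$.

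Otherwise, let $v$ solve the symbol system of $\cM/\cD h$ on one of the two cones. The vector $\xi\times v$ is parallel to $\xi$ by \eqref{eq:pol}, and it is orthogonal to $e$ because $h=0$. So it vanishes, and $v=u\xi$. Now \eqref{eq:pol} and \eqref{eq:lap} give $up=uq=0$. If $\Gamma$ is not axial, then $u=0$ by Lemma \ref{lem:alg}(i). If $\Gamma$ is axial, then \eqref{eq:lapax} gives $u\,(e\times\nabla a)\cdot\xi=0$, and again $u=0$. Thus $\chi(\cM/\cD h)=1$.

(ii) Write the left side of \eqref{eq:CP} in the form \eqref{eq:row}, with $C_1$ of order at most $k-1$. Applying it to gradients gives $C_2\dv\Gamma\nabla=C_1\Gamma\nabla$, so $C_2$ has order at most $k-2$. Set $C_PF=C_1F-C_2\dv F$. Since $\cM$ has rank zero, the rows of $L$ are independent over $\cD$. Hence $C_P$ is unique and depends $\cD$-linearly on $P$. Its symbol $c$ of degree $k-1$ satisfies
\[
\widehat P\,e\times\xi=(c\cdot\xi)\xi-p_0c,\qquad c\cdot\Gamma\xi=0,
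\]
the second equation coming from gradients. The product of the first equation with $\Gamma\xi$ gives $c\cdot\xi=\widehat Pq/p$, and the formula for $c$ follows.
\end{proof}

Let $\Gamma'$ be a second formal tensor. We compare the two tensors through the module
\[
\cN=(\cM\oplus\cM')/\cD(h-h'),
\]
which describes pairs of fields with the same measurement. Its submodule $\cD h$ is isomorphic to $\cD/(\cI+\cI')$. By (F1),
\begin{equation}\label{eq:divides}
g(\cI+\cI')\quad\text{divides each of}\quad g(\cI),\quad g(\cI'),\quad\chi(\cN).
\end{equation}

\begin{lemma}\label{lem:r}
If $\Gamma$ and $\Gamma'$ are not scalar and $p_0$ divides $g(\cI+\cI')$, then $r=r'$ on $p_0=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:divides} and (F3), the symbol system of $\cN$ has a nonzero solution $(v,v')$ on $p_0=0$. By Lemma \ref{lem:alg}(ii), $v=um/p$ and $v'=u'm'/p'$. The relation $h=h'$ gives $u=u'$. By \eqref{eq:lap}, the relation $e\cdot\curl(\Gamma E-\Gamma'E')=0$ also holds in $\cN$. Its symbol gives $u(r-r')\,e\cdot\xi=0$.
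\end{proof}

\begin{proposition}\label{prop:rigid}
If $g(\cI+\cI')$ has degree four, then $\Gamma=\Gamma'$.
\end{proposition}
\begin{proof}[Proof when $\Gamma$ is not scalar]
By \eqref{eq:divides} and Lemma \ref{lem:I}, both $p_0p$ and $p_0p'$ are proportional to $g(\cI+\cI')$. Hence $\Gamma'=c\Gamma$ with $c\in\Km$. Formula \eqref{eq:r} gives $r'=cr$ and $r\ne0$, so $c=1$ by Lemma \ref{lem:r}.
\end{proof}

\subsection{Rigidity for isotropic tensors}\label{sec:iso}
When $\Gamma$ is scalar the two cones coincide, and terms of lower order are needed.

\begin{proof}[Proof of Proposition \ref{prop:rigid} when $\Gamma$ is scalar]
As before $\Gamma'=c\Gamma$. So $\Gamma=n^2\Id$ and $\Gamma'=n'^2\Id$ with units $n,n'\in\cO$, and the sign of $n'$ is at our disposal. Neither tensor is layered, by Lemma \ref{lem:I}, and $p_0^2$ divides $\chi(\cN)$. Suppose that $\delta:=n'^2-n^2\ne0$. Write $\dd=e\times\nabla$ and $\partial_e=e\cdot\nabla$, and put
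\[
Y=2\delta^{-1}\dd n,\qquad Y'=2\delta^{-1}\dd n'.
\]
These fields are nonzero and orthogonal to $e$.

\emph{Step 1: $Y$ and $Y'$ are affine.} In $\cN$ set $A=nE$ and $V=\curl E$, and let $\theta=\nabla n/n$. Then
\begin{equation}\label{eq:first}
\curl A=\theta\times A+nV,\qquad\dv A=-\theta\cdot A,\qquad\curl V=nA,\qquad\dv V=0 .
\end{equation}
The identity $\Delta=\nabla\dv{}-\curl\curl{}$ gives
\begin{equation}\label{eq:second}
(\Delta+n^2)V=-2\nabla n\times A,\qquad(\Delta+n^2)A=\frac{\Delta n}{n}A-2(A\cdot\nabla)\theta-2\nabla n\times V .
\end{equation}
In particular $(\Delta+n^2)h=-\delta\,Y\cdot A$. The same formulas hold with primes and the same $\delta$. Subtraction gives
\begin{equation}\label{eq:h}
h=e\cdot V=e\cdot V'=Y\cdot A-Y'\cdot A' .
\end{equation}

Take the twelve components of $A,V,A',V'$ as generators of $\cN$. By \eqref{eq:first}, $p_0$ annihilates $\mathrm{gr}\,\cN$. By \eqref{eq:first} and \eqref{eq:h}, every solution of the symbol system on $p_0=0$ has the form
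\begin{equation}\label{eq:plane}
(A,V,A',V')=(u\xi,v\xi,u'\xi,v\xi),\qquad(e\cdot\xi)\,v=(Y\cdot\xi)\,u-(Y'\cdot\xi)\,u'.
\end{equation}
These vectors form a plane with coordinates $u,u'$. Since $p_0^2$ divides $\chi(\cN)$, (F3) shows that the symbol of every relation vanishes on the whole plane.

Apply $\Delta$ to $h=Y\cdot A-Y'\cdot A'$ and use \eqref{eq:second}. The result is a relation of order at most one, whose first-order part is $2\sum_{i,j}(\partial_iY_j\,\partial_iA_j-\partial_iY'_j\,\partial_iA'_j)$. Therefore $\sum\xi_i\xi_j\partial_iY_j$ is a multiple of $p_0$. In other words $Y$ is a conformal Killing field, and so is $Y'$. In dimension three such a field is a polynomial of degree at most two, with quadratic part $2(\beta\cdot x)x-(x\cdot x)\beta$ for a constant vector $\beta$. The condition $e\cdot Y=0$ forces $\beta=0$. Thus, with constant $Y_0$, $\ell$ and $\Omega$,
\begin{equation}\label{eq:Y}
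Y=Y_0+\ell x+\tfrac12\Omega\times x,\qquad e\times\Omega=-2\ell e,
\end{equation}
and similarly for $Y'$.

\emph{Step 2: a relation of order zero.} Since $Y\cdot\theta=0$, we have
\[
-2Y\cdot(A\cdot\nabla)\theta=2\ell\,\theta\cdot A+\theta\cdot(\Omega\times A).
\]
Also $2\sum\partial_iY_j\,\partial_iA_j=2\ell\,\dv A+\Omega\cdot\curl A$. Together with \eqref{eq:first} and \eqref{eq:second}, this yields
\[
(\Delta+n^2)(Y\cdot A)=\frac{\Delta n}n\,Y\cdot A+Z\cdot V,\qquad Z:=n\Omega+2\nabla n\times Y .
\]
The relation obtained in Step 1 therefore reads
\[
\Big(\frac{\Delta n}n+\delta\Big)Y\cdot A-\Big(\frac{\Delta n'}{n'}-\delta\Big)Y'\cdot A'=Z'\cdot V'-Z\cdot V .
\]
It must hold on the plane \eqref{eq:plane}. Hence both parentheses equal $(Z'-Z)\cdot\xi/(e\cdot\xi)$. So there is $\lambda\in\Km$ with
\begin{equation}\label{eq:lambda}
\Delta n=(\lambda-\delta)n,\qquad\Delta n'=(\lambda+\delta)n',\qquad Z'-Z=\lambda e .
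\end{equation}
The cross product of the last equation with $e$ gives
\begin{equation}\label{eq:cross}
\ell ne+(\partial_en)Y=\ell'n'e+(\partial_en')Y' .
\end{equation}

\emph{Step 3: $\ell=0$, and $Y'=tY$ for a constant $t\ne0$.} We use the following observation. If $W\ne0$ and $cW$ are both conformal Killing fields, then $c$ is constant. Indeed, the symmetric product of $\nabla c$ and $W$ is a multiple of $\Id$ and has rank at most two.

Suppose first that $e\cdot e\ne0$. Then $\ell=0$ by \eqref{eq:Y}. Both $Y$ and $\delta Y$ are divergence free, so $Y\cdot\nabla\delta=0$. As $Y\cdot\nabla n=0$, we get $Y\cdot\nabla n'=0$, and hence $Y\times Y'=0$. The observation applies.

Suppose next that $e\cdot e=0$. After a rotation and a rescaling of $e$, we may take $e=(1,\ii,0)$, so that $e\times\bfe_3=\ii e$. Write $Y=ye+\eta\bfe_3$, and likewise for $Y'$. The definition of $Y$ gives $\partial_en=\frac\ii2\delta\eta$, and \eqref{eq:Y} gives $\partial_e\eta=0$. The third component of \eqref{eq:cross} shows that $\eta^2=\eta'^2$. If $\eta=0$, then $y$ and $y'$ are constant by the observation, and the claim holds. If $\eta\ne0$, choose the sign of $n'$ so that $\eta'=\eta$. Then $Y'-Y=ce$ with $c$ constant, so $\ell'=\ell$, and \eqref{eq:cross} becomes
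\[
2\ell+\ii c\,\eta\,(n+n')=0 .
\]
Applying $\partial_e$ gives $c\,\delta\eta^2=0$. So $c=\ell=0$, and the claim holds with $t=1$.

\emph{Step 4: the contradiction.} By \eqref{eq:Y}, $\Omega=\alpha e$ for a constant $\alpha$. Put
\[
s=n'-tn,\qquad w=tn'-n,\qquad\tau=t^2-1 .
\]
The definitions and \eqref{eq:cross} give
\begin{equation}\label{eq:sw}
\dd s=0,\qquad\dd w=\tfrac12\tau\delta Y,\qquad\dd\delta=\delta wY,\qquad\partial_ew=0,\qquad w^2-s^2=\tau\delta .
\end{equation}
We claim that $\Delta s=0$. If $e\cdot e=0$, then $\nabla s=s_1e$ with $\dd s_1=0$, and $\Delta s=\partial_es_1=0$. If $e\cdot e\ne0$, apply $\partial_e$ to the second identity in \eqref{eq:sw}. Since $\partial_eY=0$, this gives $\partial_e(\tau\delta)=0$. Hence $\partial_e(s^2)=0$, and $s$ is constant. Now \eqref{eq:lambda} yields
\begin{equation}\label{eq:last}
\lambda s+\delta(n'+tn)=0,\qquad\lambda e=\alpha we+2\nabla w\times Y .
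\end{equation}
We show next that $\dd\delta=0$.

If $\tau=0$, we may take $t=1$. Then $w=s$, and \eqref{eq:last} gives $\delta^2=-\lambda s^2$. If $e\cdot e\ne0$, then $\lambda=\alpha s$. If $e\cdot e=0$, then $\lambda=\alpha s+2\ii s_1\eta$, and $\nabla\eta=\frac12\bfe_3\times\Omega$ is parallel to $e$. In both cases $\dd\lambda=0$, and so $\dd\delta=0$.

If $\tau\ne0$, then by Step 3 either $e\cdot e\neq0$, or $Y=ye$ is constant. Put $z=Y\cdot Y/(e\cdot e)$ in the first case and $z=-y^2$ in the second. In both cases $\dd z=\alpha Y$, and \eqref{eq:sw} gives $2\nabla w\times Y=\tau\delta z\,e$. So \eqref{eq:last} becomes
\[
\alpha sw/\delta+\tau sz+n'+tn=0 .
\]
Applying $\dd$ and using \eqref{eq:sw}, we find
\[
2t\,\delta^2+\alpha\tau s\,\delta-2\alpha s^3=0 .
\]
Thus $\delta$ is algebraic over the subfield of $\Km$ annihilated by $\dd$, and again $\dd\delta=0$.

By \eqref{eq:sw}, $\dd\delta=0$ implies in turn $w=0$, $\tau=0$ and $s=0$. Hence $n'=\pm n$, which contradicts $\delta\ne0$.
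\end{proof}

\subsection{Runge approximation for Taylor series}\label{sec:runge}
We use the unique continuation theorem of \cite[Theorem 3.8]{GB}: for an admissible tensor, a solution of \eqref{eq:maxwell} that vanishes on one side of a $C^2$ surface vanishes near that surface. Consequently, a solution on a connected open set that vanishes on a ball vanishes identically.

\begin{lemma}\label{lem:runge}
Let $\gamma$ be admissible, $x_0\in X$ and $k\ge0$. Every formal solution at $x_0$ agrees up to order $k$ with $E_f$ for some $f\in\cF$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a vector-valued distribution supported at $x_0$ that annihilates every $E_f$. By finite-dimensional duality, it suffices to show that $\Lambda$ annihilates $\cS$.

Extend $\gamma$ to an admissible tensor on a ball $B\supset\overline X$, with solution operator $G_B$. Define a distribution $W$ on $B$ by $\langle W,F\rangle=\langle\Lambda,G_BF\rangle$. Then $LW=\Lambda$, so $W$ is a smooth solution in $B\setminus\{x_0\}$. If $F$ is supported in $B\setminus\overline X$, the restriction of $G_BF$ to $X$ is one of the fields $E_f$. Hence $W=0$ in $B\setminus\overline X$, and by unique continuation $W$ is supported at $x_0$. It can therefore be paired with formal series, and $\langle\Lambda,E\rangle=\langle W,LE\rangle=0$ for $E\in\cS$.
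\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Fix $x_0$. By Lemma \ref{lem:runge}, any finite list of free coefficients of $E_1,\dots,E_J$ defines a continuous linear map from $\cF^J$ onto some $\Cm^N$. The zero set of a nonzero polynomial in these coefficients is thus closed and nowhere dense in $\cF^J$, and it is null for every Gaussian measure of full support. There are countably many polynomials over $\Bbbk(x_0)$. Letting $x_0$ run over a countable dense set proves the first assertion.

Hypothesis \ref{hyp:rank} is an open condition. By Lemmas \ref{lem:formal} and \ref{lem:runge}, the third-order Taylor polynomials of solutions form a smooth complex vector bundle of rank $39$ over $X$. Any given $f_1,\dots,f_J$ lie in a finite-dimensional space $\cF_0\subset\cF$ whose solutions span this bundle over a neighborhood $K'$ of $K$. The pairs in $K'\times\cF_0^J$ at which the rank drops form a finite union of submanifolds of real codimension at least $2(J-38)\ge4$. Since $K'$ has dimension three, their projection to $\cF_0^J$ has measure zero. This proves density.
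\end{proof}

Let $X^*_\gamma$ be the set of points at which the Taylor series of $\gamma$ is not layered. It is open, and its closure in $X$ is $X\setminus X_\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:all} and Corollary \ref{cor}]
Let $x_0\in U$. By Lemmas \ref{lem:M} and \ref{lem:runge}, after clearing denominators, $\cI$ is the annihilator of the Taylor series of all the functions $e\cdot H_f$. Hence $\cI=\cI'$. If $x_0\in X_\gamma^*\cup X_{\gamma'}^*$, then $g(\cI+\cI')$ has degree four by Lemma \ref{lem:I}, and the two tensors have the same Taylor series by Proposition \ref{prop:rigid}. So $U\cap X^*_\gamma=U\cap X^*_{\gamma'}$, and $\gamma=\gamma'$ on the closure of this set in $U$. On the rest of $U$ both tensors are layered, and \eqref{eq:lapax} gives $(a-a')\,e\cdot H_f=0$. The curl of an element of $\cP_1$ is an arbitrary constant vector, so at each point $e\cdot H_f\ne0$ for some $f$. Thus $a=a'$.

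In case (i) of the corollary, $\gamma$ and $\gamma'$ are normal matrices, while $e\otimes e$ is nilpotent. On the layered set $b\,e\otimes e$ is then both normal and nilpotent, so $b=0$, and likewise $b'=0$. In case (ii), $\gamma-\gamma'$ is at each point a multiple of each of two independent matrices.
\end{proof}

\subsection{Local uniqueness with finitely many measurements}\label{sec:finite}
Proposition \ref{prop:rigid} implies that a wrong tensor $\Gamma'$ imposes on each measurement at least about $k^2$ extra constraints of order at most $k$. The next lemma bounds how many such constraints can be absorbed by varying $\Gamma'$. For $C\in\cD^3$ and $F\in\Km^3$, we write $C\circ F$ for the scalar operator $\varphi\mapsto C(\varphi F)$.

\begin{lemma}\label{lem:count}
Let $\Gamma'$ be a formal tensor, with ideal $\cI'$ and operators $C'_P$ as in Lemma \ref{lem:I}. Let $F_1,\dots,F_J\in\Km^3$, let $T_1,\dots,T_N$ be $3\times3$ matrices over $\Km$, and define
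\[
\Phi:(\cI')^J\to\cD^N,\qquad\Phi_i(P_1,\dots,P_J)=\sum_{j=1}^JC'_{P_j}\circ T_iF_j .
\]
Suppose that $\ker\Phi\subset\cL^J$, where $\cL$ is a left ideal whose principal symbols have a common factor of degree $\deg g(\cI')+d$ with $d>0$. Then
\begin{equation}\label{eq:count}
J\le N+\frac{2N+3}{d}.
\end{equation}
\end{lemma}
\begin{proof}
Put $d'=\deg g(\cI')\le4$ and $D_k=\dim\cD_k=\binom{k+3}3$. For fixed $j$ we have $D_{k-j}=D_k-\frac12jk^2+O(k)$. By (F2),
\[
\dim(\cI'_k)^J=J\big(D_k-\tfrac12d'k^2\big)+O(k).
\]
The map $\Phi$ is $\cD$-linear. Let $\rho\le N$ be the rank of its image, so that its kernel has rank $J-\rho$. By linear algebra over the skew field of fractions, a submodule of rank $j$ of a free module projects injectively to some $j$ of the coordinates. Hence
\[
\dim\big(\ker\Phi\cap(\cI'_k)^J\big)\le(J-\rho)\dim\cL_k\le(J-\rho)D_{k-d'-d}.
\]

The image of $(\cI'_k)^J$ consists of operators of order at most $k-1$. By Lemma \ref{lem:I}(ii), their symbols of degree $k-1$ depend linearly on the single vector $\sum_j\widehat P_jF_j$, where the symbols $\widehat P_j$ are taken in degree $k$. These symbols therefore span a space of dimension at most $3\binom{k+2}2$. By the projection argument, the elements of the image of order at most $k-2$ form a space of dimension at most $\rho D_{k-2}$. Altogether,
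\[
J\big(D_k-\tfrac12d'k^2\big)\le(J-\rho)D_{k-d'-d}+\rho D_{k-2}+\tfrac32k^2+O(k).
\]
The terms $D_k$ cancel. The coefficients of $k^2$ give $(J-\rho)d\le\rho(d'-2)+3\le2\rho+3$, which implies \eqref{eq:count}.
\end{proof}

Hypothesis \ref{hyp:gen} allows us to differentiate with respect to the measurements. Let $x_0$ be a point at which it holds. A derivation $\vartheta$ of the field $\Cm$ that vanishes on $\Bbbk(x_0)$ acts on power series coefficient by coefficient. This action obeys the product rule, commutes with each $\partial_i$, extends to $\Km$, and annihilates $\Gamma$ and $e$. In particular it preserves $\cS$. In characteristic zero, a derivation can be prescribed arbitrarily on an algebraically independent set. Prescribing it on the free coefficients, we obtain:
\begin{equation}\label{eq:deriv}
\text{for any }\dot E_1,\dots,\dot E_J\in\cS\text{ there is such a }\vartheta\text{ with }\vartheta E_j=\dot E_j\text{ for all }j.
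\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By continuity, it suffices to prove that the Taylor series $\Gamma$ and $\Gamma'$ agree at each $x_0\in U\cap X_\gamma^*$ at which Hypothesis \ref{hyp:gen} holds. For the last assertion we may also assume that $\gamma(x_0)$ is not scalar, since such points are then open and dense in $U$.

Suppose that $\Gamma'\ne\Gamma$. We have $g(\cI)=p_0p$. By \eqref{eq:divides} and Proposition \ref{prop:rigid}, the number
\[
d=4-\deg g(\cI+\cI')
\]
equals $2$ or $4$. The exact sequence
\[
0\to\cD/(\cI\cap\cI')\to\cD/\cI\oplus\cD/\cI'\to\cD/(\cI+\cI')\to0
\]
shows that $\deg g(\cI\cap\cI')=\deg g(\cI')+d$.

Let $T_1,\dots,T_N$ be a basis of the $\Km$-span of all the matrices $\vartheta\Gamma'$. They are symmetric, so $N\le6$. Define $\Phi$ as in Lemma \ref{lem:count} with $F_j=E'_j$. Applying $\vartheta$ to $L'E_j'=0$ and to $h'_j=h_j$ gives
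\[
L'(\vartheta E'_j)=(\vartheta\Gamma')E'_j,\qquad e\cdot\curl\vartheta E'_j=e\cdot\curl\vartheta E_j .
\]
Write $\vartheta\Gamma'=\sum_i\varphi_iT_i$. For $P=(P_1,\dots,P_J)\in\ker\Phi$, formula \eqref{eq:CP} yields
\[
\sum_jP_j(e\cdot\curl\vartheta E_j)=\sum_jC'_{P_j}\big((\vartheta\Gamma')E'_j\big)=\sum_i\Phi_i(P)\varphi_i=0 .
\]
By \eqref{eq:deriv}, the fields $\vartheta E_j$ are arbitrary elements of $\cS$, so each $P_j$ belongs to $\cI$. Thus Lemma \ref{lem:count} applies with $\cL=\cI\cap\cI'$. It gives $J\le6+15/2<14$, a contradiction. This proves the first assertion.

Now let $\Gamma$ be non-scalar. The right side of \eqref{eq:count} is less than $10$ if $d=4$, and also if $N\le4$. It remains to show that $d=2$ implies $N\le4$. In that case $g(\cI+\cI')$ is $p$ or $p_0$. If it is $p$, then $\Gamma'$ is a multiple of $\Gamma$ by \eqref{eq:divides}, and $N\le1$. If $\Gamma'$ is scalar, then again $N\le1$.

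Otherwise $r'=r$ by Lemma \ref{lem:r}. Extend $\vartheta$ to the cone $p_0=0$ by $\vartheta\xi=0$, so that $\vartheta r'=0$. By \eqref{eq:r}, the vector $(\Gamma'-r')m'$ is parallel to $\xi$. It is therefore orthogonal to both $m'$ and $\vartheta m'$. Applying $\vartheta$ to $m'\cdot(\Gamma'-r')m'=0$, we obtain $m'\cdot(\vartheta\Gamma')m'=0$. Hence $m'\cdot T_im'=0$ for all $i$. The vector $m'$ is nonzero and orthogonal to $\xi$, so it is not a multiple of a vector in $\Km^3$. Two of its components are thus independent over $\Km$, and the condition $m'\cdot Tm'=0$ imposes at least two independent linear equations on a symmetric matrix $T$ over $\Km$. So $N\le4$.
\end{proof}

The same count applies to the linearized problem.

\begin{lemma}\label{lem:linear}
Let Hypothesis \ref{hyp:gen} hold at $x_0$ with $J\ge14$, and let $\gamma(x_0)$ be non-axial. Suppose that a symmetric matrix $T$ over $\cO$ and fields $W_j\in\cO^3$ satisfy $LW_j=TE_j$ and $e\cdot\curl W_j=0$ for all $j$. Then $T=0$.
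\end{lemma}
\begin{proof}
Define $\Phi$ with $\Gamma'=\Gamma$, $F_j=E_j$ and a basis $T_1,\dots,T_6$ of the symmetric matrices. Let
\[
\cL=\{P\in\cI:\ C_P(TE)=0\text{ for all }E\in\cS\}.
\]
We have $L\vartheta W_j=(\vartheta T)E_j+T\vartheta E_j$ and $e\cdot\curl\vartheta W_j=0$. For $(P_j)\in\ker\Phi$, formula \eqref{eq:CP} then gives $\sum_jC_{P_j}(T\vartheta E_j)=0$. So $\ker\Phi\subset\cL^J$ by \eqref{eq:deriv}.

Let $P\in\cL$. By Lemmas \ref{lem:M} and \ref{lem:I}, the quotient $\widehat P/(p_0p)$ is a polynomial, and its product with $\Theta\cdot Tv$ vanishes for every polarization $v$. If $T\ne0$, Lemma \ref{lem:alg}(iii) shows that this quotient is divisible by one of $p_0$ and $p$, the same one for all $P$. Then \eqref{eq:count} holds with $d=2$ and $N=6$, which contradicts $J\ge14$.
\end{proof}

\subsection{Stability with redundant measurements}\label{sec:stab}
Let $\cA F=e\cdot\curl GF$. The identities $LGF=F$ and $\dv\Gamma GF=-\dv F$ show that $G$ has principal symbol $-\xi\otimes\xi/p$. Moreover
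\[
-\Delta\curl GF=\curl(F+\Gamma GF).
\]
Hence $\curl G$ has order $-1$, and the principal symbol of $\cA$ is $\Theta/(p_0p)$. For two tensors and the same boundary conditions we have the exact identity
\begin{equation}\label{eq:exact}
h'_j-h_j=\cA\big((\Gamma'-\Gamma)E'_j\big).
\end{equation}
At each $\xi$, the principal symbols of these operators test only three of the six entries of $\Gamma'-\Gamma$. We recover the others from combinations of the fields that vanish at a point.

\begin{lemma}\label{lem:elliptic}
Under the assumptions of Theorem \ref{thm:stab}, there are a constant $C$ and a $C^\infty$ neighborhood of $\gamma$ such that, for all $\gamma'$ in this neighborhood and all smooth symmetric $T$ supported in $K$,
\begin{equation}\label{eq:elliptic}
\|T\|_{H^s}\le C\sum_j\|\cA(TE'_j)\|_{H^{s+4}(U)}+C\|T\|_{H^{s-1}}.
\end{equation}
If a symmetric distribution $T$ is supported in $K$ and $\cA(TE_j)=0$ in $U$ for all $j$, then $T$ is smooth.
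\end{lemma}
\begin{proof}
The fields $E_j'\in C^\infty(X)$ depend continuously on $\gamma'$. So for $\gamma'$ near $\gamma$, Hypothesis \ref{hyp:rank} holds for them on a fixed neighborhood of $K$. For $x$ in that neighborhood and $0\le k\le3$, let $\Pi^k(x)$ be the orthogonal projection of $\Cm^J$ onto
\[
\Big\{c\in\Cm^J:\ \sum_jc_jE'_j(y)=O(|y-x|^k)\Big\}.
\]
It has constant rank, so it is smooth in $x$ and depends continuously on $\gamma'$. Define
\[
(Q_{k,i}T)(x)=\sum_j\Pi^k_{ji}(x)\,\cA(TE'_j)(x),\qquad 1\le i\le J.
\]
The kernel of $Q_{k,i}$ is that of $\cA$ multiplied by $\sum_j\Pi^k_{ji}(x)E'_j(y)$. This factor equals $V_{k,i}(y-x)+O(|y-x|^{k+1})$, where the polynomials $V_{k,i}$ span the space $\cP_k$ associated with $\Gamma'(x)$. Hence $Q_{k,i}$ is a pseudodifferential operator of order $-1-k$, and it depends continuously on $\gamma'$ in that class. For $\gamma'=\gamma$ its principal symbol is, up to a nonzero constant,
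\[
T\mapsto V_{k,i}(\partial_\xi)\cdot\frac{T\Theta(\xi)}{p_0(\xi)p(\xi)} .
\]

We claim that these symbols are jointly injective for $x\in K$ and real $\xi\ne0$. Suppose that they all annihilate $T$. Let $\zeta\in\Cm^3$ and let $v$ be a polarization at $\zeta$. Then $(\zeta\cdot y)^kv$ belongs to $\cP_k$ for every $k$. So the function
\[
z\mapsto\frac{v\cdot T\Theta(\xi+z\zeta)}{(p_0p)(\xi+z\zeta)}
\]
vanishes at $z=0$ together with its first three derivatives. Its numerator is a polynomial of degree at most three, and therefore vanishes identically. The coefficient of $z^3$ is $v\cdot T\Theta(\zeta)$. Lemma \ref{lem:alg}(iii) now gives $T=0$.

After a normalization of the orders, the $Q_{k,i}$ thus form an overdetermined elliptic system near $K$. A left parametrix gives the regularity statement and, for $\gamma'=\gamma$, the estimate
\[
\|T\|_{H^s}\le C\sum_{k,i}\|\psi\,Q_{k,i}T\|_{H^{s+1+k}}+C\|T\|_{H^{s-1}},
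\]
where $\psi\in C_c^\infty(U)$ equals one near $K$ and is supported close to $K$. By continuity this estimate persists for $\gamma'$ near $\gamma$. Since $k\le3$, it implies \eqref{eq:elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Suppose that \eqref{eq:stab} fails. Then there are $\gamma^{(l)}\in\cB\setminus\{\gamma\}$ for which the ratio of the sum on the right to the norm on the left tends to zero. A subsequence converges in $C^\infty$ to an admissible tensor that has the same data as $\gamma$ in $U$. Since $K\cap X_\gamma=\emptyset$, Theorem \ref{thm:finite} shows that the limit is $\gamma$.

Let $T^{(l)}$ be $\Gamma^{(l)}-\Gamma$ normalized in $H^s$. Along a subsequence, $T^{(l)}$ converges to some $T$ weakly in $H^s$ and strongly in $H^{s-1}$. By \eqref{eq:exact} and \eqref{eq:elliptic}, $T\ne0$, and $\cA(TE_j)=0$ in $U$. So $T$ is smooth. The nonempty open set $\{T\ne0\}\subset K$ contains a point at which Hypothesis \ref{hyp:gen} holds. At that point, the Taylor series of $T$ and $W_j=G(TE_j)$ contradict Lemma \ref{lem:linear}. This proves \eqref{eq:stab}.

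We turn to the sharpness of the loss. Let $e=\bfe_3$ and $u=\bfe_1+\bfe_3$, and take the constant non-axial tensor
\[
\gamma=(1+\ii\omega)(\bfe_1\otimes\bfe_1+\bfe_2\otimes\bfe_2+u\otimes u).
\]
Let $K$ be a closed ball and $T_\tau=\varphi(x)\exp(\ii\tau x_3)\,u\otimes u$, with $\varphi\ne0$ smooth and supported in $K$. Put $W=G(T_\tau E_j)$, $V=\curl W$ and $W^\flat=(W_1,W_2,0)$. The equation $LW=T_\tau E_j$ has the form
\[
\curl V=c\,W^\flat+\phi\,u
\]
with a constant $c$ and a scalar function $\phi$. Consequently,
\begin{equation}\label{eq:sharp}
\phi=\partial_1V_2-\partial_2V_1,\qquad-\Delta V=\curl(cW^\flat+\phi u),\qquad-\Delta V_3=cV_3-\partial_2\phi .
\end{equation}
Write $O_k$ for $\exp(\ii\tau x_3)$ times a function that is $O(\tau^{-k})$ in $C^\infty(X)$ as $\tau\to\infty$. If $F=O_0$ and $\Delta F=O_k$, then $F=O_{k+2}$. The orders of $G$ and $\curl G$ give $W=O_0$ and $V=O_1$, whence $W^\flat=O_1$. Now \eqref{eq:sharp} gives in turn $\phi=O_1$, $V=O_2$, $\phi=O_2$ and $V_3=O_4$. So for $0<\epsilon\le4$,
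\begin{equation}\label{eq:counter}
\|\cA(T_\tau E_j)\|_{H^{s+4-\epsilon}(U)}=O(\tau^{s-\epsilon}),\qquad\text{whereas}\qquad\|T_\tau\|_{H^s}\asymp\tau^s .
\end{equation}
Let $\cB$ consist of the tensors $\gamma+tT_\tau$ with $\tau\ge1$ and $|t|\le t_0\exp(-\tau)$, where $t_0$ is small. If \eqref{eq:stab} held on $\cB$ with a loss of $4-\epsilon$ derivatives, letting $t\to0$ would give an estimate that contradicts \eqref{eq:counter}.
\end{proof}

\subsection{Non-uniqueness for layered tensors}\label{sec:layered}
\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
(i) Write $\nabla a=a_1e$. The function $a$ does not vanish, since it is an eigenvalue of $\Gamma$. For a scalar function $\phi$, put $\psi=a^{-1}e\cdot\nabla\phi$ and $W=\nabla\psi+\phi e$. Then $e\cdot\curl W=0$ and $\curl\curl W=\nabla(a\psi)-(\Delta\phi)e$. Therefore
\[
L'W=(R\phi)\,e,\qquad R\phi:=a_1\psi-\Delta\phi-a\phi-b'\,e\cdot W .
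\]
The principal part of $-aR$ is $\sum\Gamma'_{ij}\partial_i\partial_j$, which is strongly elliptic. On a small ball $B$ we can thus solve $R\phi=(b'-b)\,e\cdot E$. Since $L'E=-(b'-b)(e\cdot E)e$, the field $E'=E+W$ satisfies $L'E'=0$ and $h'=h$.

(ii) Let $W=E'_f-E_f\in H_0(\mathrm{curl},X)$ and $w=\bfe_3\cdot\curl W$. Let $\eta$ be a Neumann eigenfunction of $-\Delta$ on $D$, with eigenvalue $\lambda$. Let $\beta\in C^\infty([0,1])$ vanish at both endpoints, and put $\phi=\eta(x_1,x_2)\beta(x_3)$. The field $V=\curl(\phi\bfe_3)$ belongs to $H_0(\mathrm{curl},X)$ and has no third component. Testing both Maxwell systems with $V$ gives
\[
\int_X\curl W\cdot\curl V\,dx=\int_XaW\cdot V\,dx .
\]
Here $\curl V=\nabla\partial_3\phi-(\Delta\phi)\bfe_3$ and $aV=\curl(a\phi\bfe_3)$. Integrating by parts, we obtain
\[
0=\int_Xw\,(\Delta+a)\phi\,dx=\int_Xw\,\eta\,(\partial_3^2+a-\lambda)\beta\,dx .
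\]
Since $\mathrm{Im}\,a<0$, the Dirichlet problem for $\partial_3^2+a-\lambda$ on $(0,1)$ is solvable for every smooth right-hand side. The eigenfunctions $\eta$ are complete in $L^2(D)$. Hence $w=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AlbertiMF} G.~S. Alberti, \emph{On multiple frequency power density measurements II. The full Maxwell's equations}, arXiv:1311.7603.
\bibitem{AlbertiR} G.~S. Alberti, \emph{Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems}, arXiv:2205.00994.
\bibitem{ACbook} G.~S. Alberti and Y. Capdeboscq, \emph{Lectures on Elliptic Methods for Hybrid Inverse Problems}, Cours Sp\'ecialis\'es 25, Soci\'et\'e Math\'ematique de France, 2018.
\bibitem{AC} G.~S. Alberti and Y. Capdeboscq, \emph{Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging}, arXiv:1904.02081.
\bibitem{Ammari} H. Ammari, H. Kwon, Y. Lee, K. Kang and J.~K. Seo, \emph{Magnetic resonance-based reconstruction method of conductivity and permittivity distributions at the Larmor frequency}, arXiv:1409.6095.
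\bibitem{Bal} G. Bal, \emph{Hybrid inverse problems and internal functionals}, arXiv:1110.4733.
\bibitem{BGM} G. Bal, C. Guo and F. Monard, \emph{Inverse anisotropic conductivity from internal current densities}, Inverse Problems 30 (2014), 025001.
\bibitem{BU} G. Bal and G. Uhlmann, \emph{Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math. 66 (2013), 1629--1652.
\bibitem{GB} C. Guo and G. Bal, \emph{Reconstruction of complex-valued tensors in the Maxwell system from knowledge of internal magnetic fields}, arXiv:1308.5872.
\bibitem{GB2} C. Guo and G. Bal, \emph{Imaging of complex-valued tensors for two-dimensional Maxwell's equations}, arXiv:1501.06073.
\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.
\bibitem{KSU} C.~E. Kenig, M. Salo and G. Uhlmann, \emph{Inverse problems for the anisotropic Maxwell equations}, Duke Math. J. 157 (2011), 369--419.
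\bibitem{Kolchin} E.~R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.
\bibitem{KS} P. Kuchment and D. Steinhauer, \emph{Stabilizing inverse problems by internal data}, Inverse Problems 28 (2012), 084007.
\bibitem{Lax} P.~D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956), 747--766.
\bibitem{OPS} P. Ola, L. P\"aiv\"arinta and E. Somersalo, \emph{An inverse boundary value problem in electrodynamics}, Duke Math. J. 70 (1993), 617--653.
\bibitem{OPPS} A. Ovchinnikov, A. Pillay, G. Pogudin and T. Scanlon, \emph{Multi-experiment parameter identifiability of ODEs and model theory}, arXiv:2011.10868.
\bibitem{Palamodov} V. Palamodov, \emph{A non-iterative method for electrical property tomography based on a simple formula}, arXiv:1905.03824.
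\bibitem{SeoWoo} J.~K. Seo and E.~J. Woo, \emph{Magnetic resonance electrical impedance tomography (MREIT)}, SIAM Rev. 53 (2011), 40--68.
\bibitem{SSL} Y. Song, R. Sadleir and J. Liu, \emph{Convergence analysis of the harmonic $B_z$ algorithm with single injection current in MREIT}, arXiv:2202.07161.
\bibitem{Sontag} E.~D. Sontag, \emph{For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification}, arXiv:math/0111135.
\bibitem{Uhlmann} G. Uhlmann, \emph{Electrical impedance tomography and Calder\'on's problem}, Inverse Problems 25 (2009), 123011.
\end{thebibliography}

\end{document}
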